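\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gb}{\mathsf{g}}
\newcommand{\Sc}{\mathsf{S}}

\title{The long-string CFT in AdS$_3$ to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The duality between long strings in AdS$_3$ and a deformed symmetric orbifold has been derived at leading order in the near-boundary expansion, where the Wakimoto interaction is dropped. We extend it to all orders in this expansion, for worldsheets and boundaries of any genus and with any number of spectrally flowed primaries. The corrections are generated by a single new marginal operator in the untwisted sector, which we determine explicitly together with its coupling. This gives a boundary formula for the residues of string amplitudes at their second family of poles. We also compute the measure on the moduli space of worldsheet instantons. The new operator depends on the projective structure that the bulk induces on its boundary, and we show that background independence fails at the first subleading order.
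\end{abstract}

\section{Introduction}

Bosonic string theory on $\text{AdS}_3\times C$ with pure NS-NS flux contains long strings, which reach the conformal boundary at finite energy \cite{SW,MO1}. Eberhardt \cite{Eberhardt} proposed that the dual CFT is the symmetric orbifold of $\mathbb{R}_{\QQ}\times C$, deformed by a twist-two operator (see also \cite{BGKM}). Here $\mathbb{R}_{\QQ}$ is a linear dilaton $\phi$, and at level $k>2$ we set
\begin{equation}
Q=\sqrt{\frac{2}{k-2}}\,,\qquad \QQ=Q-\frac{2}{Q}\,.
\end{equation}
Knighton \cite{Knighton} obtained the perturbative partition function of this CFT from the Polyakov path integral on $M\times C$, for any hyperbolic 3-manifold $M$ and any worldsheet genus. That derivation has two limitations. All corrections in $e^{-Q\phi}$ are discarded, and the measure on the space of covering maps is inferred from symmetry rather than computed.

The discarded terms control most of the singularities of string amplitudes. At genus $g$, an amplitude of operators with momenta $\alpha_A$ is expected to have poles at
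\begin{equation}\label{lattice}
\sum_A\alpha_A+\QQ(1-g)=\frac{m}{Q}+nQ\,,\qquad m,n\in\mathbb{Z}_{\geq0}\,.
\end{equation}
The integer $m$ counts twist-two insertions, while $n$ counts insertions of the Wakimoto interaction $\beta\bar\beta e^{-Q\phi}$. For a spherical boundary, the $n=0$ residues have been matched with the dual CFT using exact correlators \cite{Eberhardt,DE}, free fields \cite{HS,KSS,KS}, and the Knizhnik--Zamolodchikov equations \cite{IKT1}. The further poles were attributed to subleading corrections in \cite{Eberhardt} and to a reflected twist-two operator in \cite{HS}, but the computation of the residues with $n>0$ is listed as an open problem in \cite{IKT1}. Very recently, all spectrally flowed sphere correlators were expressed through unflowed ones \cite{IKT2,MS}. These formulae concern genus zero, and their holographic comparison is left open.

In this work we compute the terms with arbitrary $m$ and $n$, on any boundary $X$ and at any worldsheet genus. We find that the near-boundary expansion of the string path integral is the Coulomb gas expansion of the grand canonical symmetric orbifold with \emph{two} interactions,
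\begin{equation}\label{main}
\boxed{\;S_{\text{int}}=\mu\int_X\sigma_2\,e^{-\phi/Q}-\frac{\nu}{\pi}\sum_{I}\int_X\WW_I\overline{\WW}_I\;}
\end{equation}
where $I$ labels the copies of the seed theory and
\begin{equation}\label{Wintro}
\WW=\left[T_C+\frac{k}{2}\,\RR+\frac{k+4}{2(k-2)}\left((\partial\phi)^2-\frac{2}{Q}\,\partial^2\phi\right)\right]e^{-Q\phi}\,.
\end{equation}
Here $T_C$ is the stress tensor of $C$, and $\RR$ is the projective connection that $M$ induces on $X$. The result has the following features.
\begin{itemize}
\item The coupling $\nu$ is exactly the coefficient of the Wakimoto interaction. No further operators appear at higher orders in $\nu$ or $g_s$.
\item The twist-two coupling is $\mu=-\kappa g_s$, where $\kappa$ is independent of both genera, of the degree of the cover, and of all moduli. At $\nu=0$ this proves the measure assumed in \cite{Knighton}.
\item The charge $\oint\WW$ commutes with the twist-two deformation, and this property singles out $\WW$ among currents of its type.
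\item The bulk enters only through $\RR$. It does so non-trivially already at order $\nu$.
\end{itemize}
As in \cite{Knighton}, we work order by order in a path integral expansion. What we establish is an equality of integrands over moduli space. We do not address the convergence of the series or the degenerations of the covering surface.

Several ingredients are borrowed. That $\beta$ acts as the boundary stress tensor of a long string underlies single-trace $T\bar T$ deformations \cite{GIK}. Poles of $\gamma$ are used as worldsheet insertions in \cite{FL,HS,KSS}, and projective structures enter the tensionless string in \cite{Sum}. Our treatment of the measure is analogous to the comparison of Polyakov and light-cone amplitudes in \cite{DG}.

In Section \ref{sec:ws} we define the Wakimoto interaction on a curved boundary. Section \ref{sec:pi} contains the evaluation of the path integral, and Section \ref{sec:cft} its interpretation in the dual CFT. In Section \ref{sec:bg} we test the result against the exact two-point function and apply it to thermal AdS$_3$. Section \ref{sec:disc} lists open questions, and the appendix derives the determinant formula that we need.

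\section{The worldsheet theory near the boundary}\label{sec:ws}

\subsection{The sigma model}

Let $M$ be a quotient of $\mathbb{H}^3$, and let $X$ be a compact component of its conformal boundary, of genus $G$. The surface $X$ inherits local coordinates $x_M$ from the sphere $\partial\mathbb{H}^3$. These \emph{projective charts} are related by M\"obius transformations, and above each of them the bulk metric has exactly the Poincar\'e form. In a general holomorphic coordinate $x$, the projective structure is recorded by the Schwarzian derivative
\begin{equation}
\RR(x)=\{x_M;x\}\,.
\end{equation}

The worldsheet $(\Sigma,h)$ carries a radial field $\phi$, a map $\gamma:\Sigma\to X$ of degree $N$, a Lagrange multiplier $\beta$, and the CFT $C$ with $c_C=23-3Q^2$. At leading order, $\beta$ imposes $\bar\partial\gamma=0$, and on this locus the action of \cite{Knighton} is
\begin{equation}\label{S0}
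S_0=\frac{1}{4\pi}\int_\Sigma\left(\frac12\sqrt h\,(\nabla\phi)^2-\frac Q2\sqrt h\,R_h\,\phi+\frac1Q\,\gamma^*(\sqrt{\gb}R_{\gb})\,\phi\right)-kN(1-G)\,,
\end{equation}
where $\gb$ is the boundary metric. Wherever $\gb=|\dd x_M|^2$, the sigma model is the Wakimoto model \cite{Wakimoto,GKS}. It differs from the free theory by the single term
\begin{equation}\label{wak}
-\frac{\nu}{\pi}\int\dd^2y\;\beta\bar\beta\,e^{-Q\phi}\,.
\end{equation}
We use $\dd^2y=\dd\,\text{Re}\,y\;\dd\,\text{Im}\,y$, and
\begin{equation}
\beta(z)\gamma(0)\sim-\frac1z\,,\qquad\phi(z)\phi(0)\sim-\log|z|^2\,.
\end{equation}
We write $e^{-Q\phi}=V\bar V$ and often display only the chiral half of a formula.

A Weyl transformation of $\gb$ shifts $\phi$ and produces the anomaly of a CFT with $c=6kN$ \cite{Knighton}. We may therefore take $\gb=|\dd x_M|^2$ near any finite set of points. We will always do so near the branch points and the images of all insertions.

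\subsection{Vertex operators}

For $w\geq1$ and a primary $\mathcal{O}_C$ of weights $(h_C,\bar h_C)$, the spectrally flowed vertex operator at $x\in X$ is \cite{KSS,KS}
\begin{equation}\label{vertex}
\mathcal{V}^w_\alpha=e^{\alpha'\phi}\,\mathcal{O}_C\left(\frac{\partial^w\gamma}{w!}\right)^{-\eta}\left(\frac{\bar\partial^w\bar\gamma}{w!}\right)^{-\bar\eta}\;\prod_{i=0}^{w-1}\delta^{(2)}\!\left(\frac{\partial^i(\gamma-x)}{i!}\right),
\end{equation}
with $\alpha'=\alpha+(w-1)/Q$. In terms of the $\text{SL}(2,\mathbb{R})$ spin $j$ and the spacetime weight $\mathsf{h}$, we have $\alpha=1/Q-Qj$ and $\eta=\mathsf{h}-kw/2+j$. The mass-shell condition is
\begin{equation}\label{shell}
w(\eta-j)=h_C-1-\frac{kw^2}{4}-\frac{Q^2}{2}j(j-1)\,.
\end{equation}

\subsection{The interaction on a curved boundary}

To use \eqref{wak} on all of $X$, we need to patch it between projective charts. This requires some care, because $\beta V$ is M\"obius invariant only up to a total derivative. For a function $f$ supported in one chart, define
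\begin{equation}\label{Sf}
\Sc[f]=\left(:\!f(\gamma)\beta\!:+\frac12f'(\gamma)\frac{\partial^2\gamma}{\partial\gamma}\right)V+\frac{k+1}{2}\,f(\gamma)\,\partial U\,,\qquad U=\frac{\partial V}{\partial\gamma}\,.
\end{equation}
The second term in the bracket cancels the cubic pole of $:\!f\beta\!:$ with the stress tensor, so $\Sc[f]$ is a worldsheet primary of weight one. Where $f=1$, it is $\beta V$ plus a total derivative. The poles at $\partial\gamma=0$ will turn out to be harmless (Section \ref{sec:coll}).

Covariance of \eqref{Sf} under translations and dilatations is manifest. Special conformal transformations are generated by the zero mode of
\begin{equation}
J=-\gamma^2\beta+\frac2Q\gamma\,\partial\phi+k\,\partial\gamma\,,
\end{equation}
which acts as $\delta\gamma=\gamma^2$ and $\delta V=2\gamma V$. Wick contractions give
\begin{equation}
\begin{split}
\delta\big(:\!f\beta\!:V\big)&=\;:\!\gamma^2f'\beta\!:V+2\,\partial f\,V-(k-2)f\,\partial V\,,\\
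\delta\Big(\frac12f'\frac{\partial^2\gamma}{\partial\gamma}V\Big)&=\frac12(\gamma^2f')'\frac{\partial^2\gamma}{\partial\gamma}V+\partial f\,V\,,\\
\delta\big(f\,\partial U\big)&=\gamma^2f'\,\partial U+2f\,\partial V\,,
\end{split}
\end{equation}
where $\partial f=f'\partial\gamma$. Adding these,
\begin{equation}
\delta\Sc[f]=\Sc[\gamma^2f']+3\,\partial(fV)\,.
\end{equation}
The first term is the transformation of $f$ as a scalar, and the second integrates to zero. This is what fixes the coefficient $(k+1)/2$.

Let $\Sc\bar\Sc[f]$ be obtained by applying \eqref{Sf} to the holomorphic dependence of $f$, and its conjugate to the antiholomorphic dependence. Its integral is linear in $f$ and independent of the chart. Given a partition of unity $f_b$ on $X$, the interaction
\begin{equation}\label{int}
-\frac{\nu}{\pi}\sum_b\int_\Sigma\dd^2y\;\Sc\bar\Sc[f_b]
\end{equation}
is therefore independent of all choices, and within one chart it reduces to \eqref{wak}. By the \emph{near-boundary expansion} we mean the expansion of the path integral in \eqref{int}. Its zeroth-order term is the long-string sector of \cite{Knighton}.

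The zero mode of $\phi$ is treated as usual in a Coulomb gas. We strip off its integral and impose charge conservation, which will be \eqref{lattice}. Up to a common constant, the resulting quantities are the residues at these poles. For the partition function itself one may keep the zero-mode integral formal, as in \cite{Knighton}.

\section{The Polyakov path integral}\label{sec:pi}

Let $\mathcal{A}_{g,n}$ be the order $\nu^n$ term of the connected genus-$g$ amplitude, weighted by $g_s^{2g-2}$. The vertex operators $\mathcal{V}^{w_A}_{\alpha_A}(x_A)$ are inserted at $z_A\in\Sigma$, and the interactions at $y_1,\dots,y_n$. We evaluate $\mathcal{A}_{g,n}$ in four steps:
\begin{enumerate}
\item[1)] Trading the insertions of $\beta$ for poles of $\gamma$.
\item[2)] Computing the measure on the resulting moduli space.
\item[3)] Evaluating the contribution of each branch point.
\item[4)] Evaluating the contribution of each pole.
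\end{enumerate}

\subsection*{Step 1: Integrating out $\beta$}

We write each $\beta\bar\beta(y_i)$ as a derivative of $\exp(t_i\beta+\bar t_i\bar\beta)$ at $t_i=0$. The action is then still linear in $\beta$. Integrating it out forces $\gamma$ to be holomorphic, except for a simple pole at each $y_i$:
\begin{equation}
\gamma=\frac tz+\gamma_0+\gamma_1z+\gamma_2z^2+\cdots\,.
\end{equation}
Here $z$ is a local coordinate centred at $y_i$, and near this point the target is the flat projective chart.

Let $\MM$ be the moduli space of the data $(\Sigma,z_A,y_i,t_i,\gamma)$ obeying the delta functions in \eqref{vertex}. Put $T=T\Sigma$ and $L=\gamma^*TX$. Deformations are governed by the map
\begin{equation}\label{EF}
s=\partial\gamma:\quad T\Big(-\sum_A z_A-\sum_i y_i\Big)\longrightarrow L\Big(\sum_i y_i-\sum_A w_Az_A\Big)\,.
\end{equation}
Its cokernel is supported at points and has no $H^1$. The delta functions are thus transverse, and $\MM$ is smooth of dimension $m+2n$, where
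\begin{equation}\label{RH}
m=N(2-2G)-(2-2g)-\sum_A(w_A-1)\,.
\end{equation}
At $t_i=0$, the map is a cover with $m$ free branch points $\xi_\ell\in X$ and ramification points $\zeta_\ell\in\Sigma$. For now we take the $\xi_\ell$ to be distinct from each other and from the $x_A$, and the points $y_i,z_A,\zeta_\ell$ to be distinct.

For small $t$ there is a distinguished coordinate $u$ around the pole, in which
\begin{equation}\label{jouk}
\gamma=x+u+\frac\tau u\,.
\end{equation}
To first order, substituting $u=\gamma_1z+\gamma_2z^2+\cdots$ gives
\begin{equation}\label{xtau}
\tau=t\gamma_1\,,\qquad x=\gamma_0+t\,\frac{\gamma_2}{\gamma_1}\,.
\end{equation}
Conversely, start from a cover without poles, remove a disc around a preimage of $x$, and glue in a $u$-disc using \eqref{jouk}. This gives a holomorphic family with parameters $(\xi_\ell,x_i,\tau_i)$. They are coordinates on $\MM$ near $\tau=0$, since the $\tau_i$ are the residues, and $(\xi_\ell,x_i)$ are coordinates on the locus where the residues vanish.

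By \eqref{xtau}, the bracket in \eqref{Sf} is precisely $\partial_t\big(f(x)e^{t\beta}\big)$ at $t=0$. We implement this derivative by integrating over $t$ against $-\partial_t\delta^{(2)}(t)$, and similarly for $\bar t$. The distributions that appear are residues of complex powers of $t$ and $\bar t$. They therefore obey their scaling laws even when $t$ is rescaled by a non-vanishing smooth function on $\MM$. Since $\Sc[f]$ is primary, we may evaluate it in any local coordinate that varies smoothly over $\MM$. In the coordinate $u$, the insertion becomes the instruction to apply
\begin{equation}\label{instr}
f(x)\left(\partial_\tau+\frac{k+1}{2}\,\partial_u^2\right)\left(\partial_{\bar\tau}+\frac{k+1}{2}\,\partial_{\bar u}^2\right)\bigg|_{\tau=u=0}\,.
\end{equation}
Here $\partial_u$ acts on $V\bar V(u)$, while $\partial_\tau$ acts on the entire density on $\MM$ at fixed $x$ and $\xi$. It remains to compute this density.

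\subsection*{Step 2: The measure}

Choose a smooth metric $h$ on $\Sigma$. The fluctuations of $\beta,\gamma$ and of the ghosts give
\begin{equation}
\frac{\det'\bar\partial_T^\dagger\bar\partial_T}{\det'\bar\partial_L^\dagger\bar\partial_L}\,,
\end{equation}
together with the $L^2$ volume elements on the zero modes. This combination is, by definition, the Quillen norm on $\lambda(L)\otimes\lambda(T)^{-1}$, where $\lambda=\det H^0\otimes(\det H^1)^{-1}$. Constant rescalings of the measure only redefine $g_s$ and the constant $B$-field. The twists in \eqref{EF} add finite-dimensional factors, whose volume elements are supplied by $\dd^2z_A$, $\dd^2y_i$, $\dd^2t_i$ and the delta functions in \eqref{vertex}. Together these give a norm on $\det T\MM$, which is the measure we want.

Suppose that the metrics are flat near each zero or pole $P$ of $s=\partial\gamma$, and that $s=s_Pz^{n_P}+\cdots$ in unit frames. Multiplication by $s$ identifies $\lambda(L)\otimes\lambda(T)^{-1}$ with a product of local lines. For $n_P>0$, the line at $P$ is spanned by $1\wedge z\wedge\dots\wedge z^{n_P-1}$. For $n_P<0$, it is spanned by the dual of $z^{n_P}\wedge\dots\wedge z^{-1}$. As shown in Appendix \ref{app}, the product $\mathbf{e}$ of these basis vectors has norm
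\begin{equation}\label{quillen}
\|\mathbf{e}\|^2=\mathsf{C}^{\sum n_P}\,e^{\mathcal{I}}\prod_P|s_P|^{-n_P}\,,\qquad \mathcal{I}=\frac12\int_\Sigma\log\|s\|^2\,\big(c_1(L)+2c_1(T)\big)\,,
\end{equation}
with a universal constant $\mathsf{C}$. At a simple ramification point, the basis vector is $\partial/\partial\xi_\ell$.

As a check, under $h\to e^{2\rho}h$ away from the points $P$, we find $\delta\mathcal{I}=\int\rho\,(c_1(L)-4c_1(T))$. The second term cancels the anomaly of $\phi$ and $C$, which together have $c=24$. The first cancels the effect of $\phi\to\phi+Q\rho$ on the boundary curvature term in \eqref{S0}. The theory is thus Weyl invariant, and we may choose $h$ freely.

We take $h=\gamma^*\gb$ outside small discs around the points $z_A$, $\zeta_\ell$ and $y_i$. In each disc, with local coordinate $z$, we take
\begin{equation}
h=e^{2\rho}|\dd z|^2\,,\qquad\rho=\chi(|z|)\,\sigma\,,\qquad\sigma=\log|\partial_z\gamma|\,.
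\end{equation}
The cutoff $\chi$ equals one near the edge and vanishes on an inner disc containing all zeros and poles of $\partial\gamma$. Outside the discs $\|s\|=1$, so $\mathcal{I}$ is a sum of terms
\begin{equation}\label{Idisc}
\mathcal{I}_{\text{disc}}=-\frac1\pi\int\dd^2z\,(\sigma-\rho)\nabla^2\rho\,.
\end{equation}
Moreover, the $\phi$ action in \eqref{S0} is that of the linear dilaton $\mathbb{R}_{\QQ}$ on $(\Sigma,h)$, plus
\begin{equation}\label{source}
\frac{1}{4\pi Q}\int_\Sigma\big(\gamma^*(\sqrt{\gb}R_{\gb})-\sqrt hR_h\big)\phi=\frac{1}{2\pi Q}\sum_{\text{discs}}\int\dd^2z\;\phi\,\nabla^2\rho\,.
\end{equation}
Outside the discs, the path integral is therefore that of the seed theory $\mathbb{R}_{\QQ}\times C$ in the pullback metric. All that is left is to identify the state prepared by each disc.

\subsection*{Step 3: The branch points}

Near $z_A$ we choose $z$ so that $\gamma=x_A+z^w$. The powers of $\partial^w\gamma/w!$ in \eqref{vertex} are then equal to one. The local factors in \eqref{quillen}, the Jacobian of the delta functions and \eqref{Idisc} depend only on $w$ and on the cutoff. The source \eqref{source} is rotationally symmetric, with
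\begin{equation}
\int\dd^2z\,\nabla^2\rho=2\pi(w-1)\,,\qquad\int\dd^2z\,\log|z|\,\nabla^2\rho=-2\pi\log w\,.
\end{equation}
By the mean value property, it acts on everything outside the disc as a constant times $e^{-(w-1)\phi/Q}(0)$. Its contraction with $e^{\alpha'\phi}(0)$ gives $w^{-2\alpha'/Q}$. The disc thus prepares
\begin{equation}\label{leg}
\mathcal{N}_w\,w^{-2\alpha/Q}\;e^{\alpha\phi}\mathcal{O}_C(z=0)\,,
\end{equation}
where $\mathcal{N}_w$ is independent of $\alpha$ and of the rest of the surface.

A free branch point is treated in the same way, with $w=2$ and $\alpha'=0$. It contributes
\begin{equation}\label{kappa}
\kappa\;\dd^2\xi\;e^{-\phi/Q}(\zeta)\,,
\end{equation}
with a universal constant $\kappa>0$. A rotationally symmetric cap in the coordinate $z$ is exactly the Lunin--Mathur definition of a twist field \cite{LM}. The dependence on the cutoff is absorbed into the normalisation of that field, after which $\kappa$ depends only on $k$, and $\mathcal{N}_w$ only on $k$ and $w$.

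\subsection*{Step 4: The poles}

Near $y_i$ we use the coordinate $u$, so that $s=1-\tau/u^2$. This has a double pole at $u=0$. It also has simple zeros at $u=\pm\sqrt\tau$, with critical values $\xi_\pm=x\pm2\sqrt\tau$. The orders sum to zero, so $\mathsf{C}$ drops out. There are four pointlike factors:
\begin{itemize}
\item The two zeros contribute $|s'(\sqrt\tau)\,s'(-\sqrt\tau)|^{-1}=|\tau|/4$ to \eqref{quillen}.
\item The double pole contributes $|\tau|^2$.
\item Varying the position and residue of the pole produces the polar part $\tau\,\delta y/u^2+\delta t/u$. In the measure $\dd^2y\,\dd^2t$, the vector $u^{-2}\wedge u^{-1}$ therefore has squared norm $|\tau|^{-2}$.
\item Changing variables gives $\dd^2\xi_+\dd^2\xi_-=4|\tau|^{-1}\dd^2x\,\dd^2\tau$.
\end{itemize}
Their product is exactly $\dd^2x\,\dd^2\tau$. We computed it for $\tau\neq0$, and it extends to $\tau=0$ because the measure on $\MM$ is smooth.

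Next consider $\phi$ and $C$. The disc has no net curvature, and its metric is $|\dd\gamma|^2$ near the edge. It therefore acts as a local operator $O_\tau(x)$ in the flat $\gamma$-plane. To find this operator, we extend the disc to the whole $u$-plane, with $\rho=\sigma$ outside, and probe it from far away.

Since the target is flat here, $\phi$ has its worldsheet background charge $Q$. Together with $C$ it forms a CFT with $c=24$, whose Virasoro generators we call $L'_n$. A Weyl transformation to the metric $|\dd u|^2$ produces the factor $\exp\big(\frac1\pi\int(\nabla\rho)^2\big)$. What remains is $V\bar V(u=0)$, viewed in the coordinate $u+\tau/u$. This change of coordinate is tangent to the identity at infinity, and to first order it is generated by $\tau L'_{-2}$. Including \eqref{Idisc}, we obtain
\begin{equation}
O_\tau=e^{\mathcal{E}}\,\big(1+\tau L'_{-2}+\mathcal{O}(\tau^2)\big)\big(1+\bar\tau\bar L'_{-2}+\mathcal{O}(\bar\tau^2)\big)V\bar V\,,
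\end{equation}
where
\begin{equation}
\mathcal{E}=\frac1\pi\int_{\mathbb{C}}\dd^2u\,\Big((\nabla\rho)^2-(\sigma-\rho)\nabla^2\rho\Big)=-\frac1\pi\int_{\mathbb{C}}\dd^2u\;\rho\,\nabla^2\sigma=0\,.
\end{equation}
There are no boundary terms, because $\rho$ and $\sigma$ fall off as $|u|^{-2}$. The last integral vanishes because $\sigma$ is harmonic on the support of $\rho$. This cancellation matters, since a term in $\mathcal{E}$ proportional to $|\tau|^2$ would survive the derivatives in \eqref{instr}.

Nothing outside the disc depends on $\tau$. Applying \eqref{instr} thus gives $f(x)\,W\overline W(x)\,\dd^2x$, with
\begin{equation}\label{Wdef}
W=\left(L'_{-2}+\frac{k+1}{2}L_{-1}^2\right)V\,.
\end{equation}
The computation is local, so it applies to all $n$ poles independently.

We can now assemble the amplitude. By \eqref{RH},
\begin{equation}
g_s^{2g-2}e^{kN(1-G)}=p^N\,g_s^{\,m+\sum_A(w_A-1)}\,,\qquad p=(g_se^{-k/2})^{2G-2}\,.
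\end{equation}
We normalise each vertex operator by dividing it by $g_s^{w-1}\mathcal{N}_w\,w^{-2\alpha/Q}$. Summing over the partition of unity, we arrive at
\begin{equation}\label{result}
\boxed{\begin{aligned}
\mathcal{A}_{g,n}=\sum_{m}&\frac{(\kappa g_s)^m}{m!}\frac{(\nu/\pi)^n}{n!}\int_{X^m}\prod_{\ell}\dd^2\xi_\ell\sum_{\gamma:\Sigma\to X}\frac{p^N}{|\text{Aut}\,\gamma|}\int_{\Sigma^n}\prod_i\dd^2x_i\\
&\times\Big\langle\prod_Ae^{\alpha_A\phi}\mathcal{O}_{C,A}(z_A)\prod_{\ell=1}^me^{-\phi/Q}(\zeta_\ell)\prod_{i=1}^nW\overline W(y_i)\Big\rangle_{(\Sigma,\gamma^*\gb)}
\end{aligned}}
\end{equation}
The sum runs over connected covers of genus $g$ with the prescribed branching. The correlator is the unnormalised path integral of $\mathbb{R}_{\QQ}\times C$, and $W$ is evaluated in the projective coordinate $x_i=\gamma(y_i)$. Charge conservation in \eqref{result} is the condition \eqref{lattice}.

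\section{The dual CFT}\label{sec:cft}

\subsection{The second deformation}

We now view $W$ as an operator of the seed theory, which has $c=6k$. Write $\partial\phi=\sum_na_nz^{-n-1}$, so that $[a_m,a_n]=-m\,\delta_{m+n,0}$, and let $|\alpha\rangle$ be the state of $e^{\alpha\phi}$. For background charge $q$, the stress tensor is $-\frac12(\partial\phi)^2-\frac q2\partial^2\phi$, and
\begin{equation}\label{modes}
\begin{aligned}
L_{-2}|\alpha\rangle&=\big(-\tfrac12a_{-1}^2+(\alpha-\tfrac q2)a_{-2}\big)|\alpha\rangle\,,&L_{-1}^2|\alpha\rangle&=(\alpha^2a_{-1}^2+\alpha a_{-2})|\alpha\rangle\,,\\
L_1a_{-1}^2|\alpha\rangle&=-2(\alpha+q)a_{-1}|\alpha\rangle\,,&L_1a_{-2}|\alpha\rangle&=2a_{-1}|\alpha\rangle\,,\\
L_2a_{-1}^2|\alpha\rangle&=-|\alpha\rangle\,,&L_2a_{-2}|\alpha\rangle&=-(2\alpha+3q)|\alpha\rangle\,.
\end{aligned}
\end{equation}
The first line, with $q=Q$ and $\alpha=-Q$, turns \eqref{Wdef} into
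\begin{equation}\label{Wexp}
W=\left[T_C+b\left((\partial\phi)^2-\frac2Q\partial^2\phi\right)\right]V\,,\qquad b=\frac{1+3Q^2}{2}=\frac{k+4}{2(k-2)}\,.
\end{equation}
The seed Virasoro generators have $q=\QQ$, and $V$ is a primary of weight $-1$ with respect to them. The remaining lines of \eqref{modes} give
\begin{equation}\label{L12}
L_0W=W\,,\qquad L_1W=0\,,\qquad L_2W=-3k\,V\,.
\end{equation}
Thus $W$ is a quasi-primary of weight one, and $W\overline W\dd^2x$ is independent of the projective chart. This confirms the coefficient $(k+1)/2$, which we fixed above by a separate worldsheet argument.

By \eqref{L12}, $W$ is not primary. Under a general change of coordinate,
\begin{equation}
W(x')\,\dd x'=\Big(W(x)+\frac k2\{x';x\}\,V(x)\Big)\dd x\,.
\end{equation}
Taking $x'=x_M$ shows that, in an arbitrary coordinate, the operator in \eqref{result} is
\begin{equation}
\WW=W+\frac k2\,\RR\,V\,,
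\end{equation}
as announced in \eqref{Wintro}. Since $k/2=c/12$, the extra term is the holographic stress tensor of $M$ per unit of winding, multiplying $V$.

Connected correlators of the grand canonical orbifold are sums over connected covers, weighted by $p^N/|\text{Aut}\,\gamma|$ \cite{LM,AU}. A single-trace integral $\sum_I\int_X$ lifts to an integral over the cover. Hence \eqref{result} is exactly the term of order $\mu^m\nu^n$ in the connected correlator of twist fields deformed by \eqref{main}, with
\begin{equation}
\mu=-\kappa g_s\,,\qquad p=(g_se^{-k/2})^{2G-2}\,.
\end{equation}
Disconnected worldsheets exponentiate in the same way on both sides. This establishes our main claim.

\subsection{Compatibility with the twist-two deformation}

The two operators in \eqref{main} have an OPE with integer exponents, so a logarithmic divergence could spoil marginality. We now show that its coefficient is a total derivative, and that this requirement determines $W$.

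Up to total derivatives, the general weight-one current of momentum $-Q$ built from $\phi$ and $T_C$ is the quasi-primary
\begin{equation}
Y=\left[b_0T_C+b_1\left((\partial\phi)^2-\frac2Q\partial^2\phi\right)\right]V\,.
\end{equation}
It obeys $L_2Y=\varkappa V$ with $\varkappa=b_0c_C/2+b_1(1-12/Q^2)$. Near a twist-two field we pass to the cover $x=z^2$, where $Y\dd x$ becomes $\big(Y+\varkappa V/4z^2\big)\dd z$. Acting on $|{-1/Q}\rangle$, this is
\begin{equation}
\begin{split}
\frac{\dd z}{z}&\left[\frac{D}{z^2}+\frac{2b_1a_{-1}}{Qz}+b_1a_{-1}^2+b_0L^C_{-2}+\cdots\right]\\
&\times\left[1-Qa_{-1}z+\frac{Q^2a_{-1}^2-Qa_{-2}}{2}z^2+\cdots\right]|\alpha_*\rangle\,,
\end{split}
\end{equation}
where $\alpha_*=-Q-1/Q$ and
\begin{equation}\label{D}
D=\frac{3b_1}{Q^2}+\frac\varkappa4=\frac{b_0c_C+2b_1}{8}\,.
\end{equation}
The residue is
\begin{equation}
\left[b_0L^C_{-2}+\Big(\frac{DQ^2}{2}-b_1\Big)a_{-1}^2-\frac{DQ}{2}a_{-2}\right]|\alpha_*\rangle\,.
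\end{equation}
Translations in $x$ lift to $\frac12L_{-2}$. The only total derivative at this level is therefore
\begin{equation}
L_{-2}|\alpha_*\rangle=\Big[L^C_{-2}-\frac12a_{-1}^2-\frac{3Q}{2}a_{-2}\Big]|\alpha_*\rangle\,.
\end{equation}
The two are proportional if and only if $D=3b_0$ and $b_1=b_0(1+3Q^2)/2$, that is, if $Y=b_0W$. This system is overdetermined, and it is compatible with \eqref{D} precisely because $c_C=23-3Q^2$. A regular term $\RR V$ does not contribute to the residue.

The boundary theory therefore singles out the same current as the worldsheet. In particular, since $L_2W\neq0$, no primary current of this type commutes with the twist-two deformation.

\subsection{Collisions}\label{sec:coll}

We derived \eqref{result} for separated points. When $y_i$ approaches $y_j$ or $z_A$, the exponents depend continuously on $k$ and $\alpha_A$. Both sides are then defined by the usual analytic continuation, in which total derivatives integrate to zero.

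The limit $y_i\to\zeta_\ell$ needs a separate argument. The exponents there are integers, and $\Sc[f]$ has poles although the Wakimoto operator does not. Take $f=1$ near $\xi$ and insert the regulator $|x-\xi|^{2\epsilon}$. The space $\MM$ and its measure are smooth at $y=\zeta$. If $z$ is the position of $y$ relative to $\zeta$, then
\begin{equation}
x-\xi=z^2\big(1+t\,r(z)+\mathcal{O}(t^2)\big)
\end{equation}
with $r$ meromorphic. For large $\text{Re}\,\epsilon$ we integrate $\partial U$ by parts. Apart from the factor $|z|^{4\epsilon}$, each chiral half is then $\beta V$ plus $\epsilon$ times a term with a pole in its own variable only.

For smooth $F$, the integral $\int\dd^2z\,|z|^{4\epsilon}z^{-a}\bar z^{-a'}F$ is regular at $\epsilon=0$ unless $a,a'\geq1$, in which case it has at most a simple pole. Such terms come with a factor $\epsilon^2$. The limit $\epsilon\to0$ is therefore the integral of the Wakimoto operator, with no contact term. In \eqref{result}, the same regulator gives a pole whose residue is the total $\xi$-derivative found above.

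Finally, branch points may collide with each other or with the $x_A$. As in \cite{Knighton}, we do not analyse these loci. Any prescription applied to the common integrand gives the same answer on both sides.

\section{Amplitudes on various backgrounds}\label{sec:bg}

\subsection{Global AdS$_3$}

The exact two-point function provides an independent test. In our conventions, the reflection coefficient of flowed operators is a function of $j$ and $k$ times \cite{MO3,IKT1}
\begin{equation}
\Gamma(2j-1)\,\frac{\Gamma(\eta+1-2j)\,\Gamma(1-\bar\eta)}{\Gamma(\eta)\,\Gamma(2j-\bar\eta)}\,.
\end{equation}
It has poles at $1-2j=n$, which is \eqref{lattice} with $g=m=0$. The residues depend on the spacetime weights through
\begin{equation}\label{poch}
\prod_{i=0}^{n-1}(\eta+i)(\bar\eta+i)\,.
\end{equation}
We now reproduce this from the boundary theory for $n=1,2$ and all $w$.

Place the twist fields at $0$ and $\infty$, so that the cover is $x=z^w$ and $\alpha=1/Q+(n-1)Q/2$. On the cover $\RR=(1-w^2)/2z^2$. Subtracting a multiple of $\partial^2V$ from \eqref{Wexp}, we may use
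\begin{equation}
\WW\simeq\left[T_C-\frac bQ\partial^2\phi-\frac{k(w^2-1)}{4z^2}\right]V\,.
\end{equation}
Contracting the bracket with the external states gives $P/z^2$, where
\begin{equation}
P=h_C-\frac{b\alpha}{Q}-\frac{k(w^2-1)}{4}\,.
\end{equation}

For $n=1$ we have $Q\alpha=1$, so the chiral integrand is $P\,\dd z/z$. By \eqref{shell},
\begin{equation}
P=h_C-1-\frac{kw^2}{4}=w\eta\,.
\end{equation}

For $n=2$, set $v=z_{12}/\sqrt{z_1z_2}$. Wick contractions, together with
\begin{equation}
\langle T_C(z_1)T_C(z_2)\rangle=\frac{h_C^2}{z_1^2z_2^2}+\frac{2h_C}{z_1z_2z_{12}^2}+\frac{c_C}{2z_{12}^4}\,,
\end{equation}
give the chiral integrand
\begin{equation}
\frac{\dd z_1\dd z_2}{z_1z_2}\,v^{-Q^2}\left(G_0+\frac{G_1}{v^2}+\frac{G_2}{v^4}\right),
\end{equation}
where
\begin{equation}
\begin{gathered}
G_0=P(P+b)\,,\qquad G_1=2(Pb+h_C)\,,\\
G_2=b^2+\frac{6b^2}{Q^2}+\frac{c_C}{2}=\frac{(Q^2+3)(9Q^4+27Q^2+2)}{4Q^2}\,.
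\end{gathered}
\end{equation}
Write $v=2\sinh\theta$. Differentiating $v^{-a-1}\cosh\theta$ shows that $v^{-a-2}\simeq-\frac{a}{4(a+1)}v^{-a}$ up to total derivatives. The bracket may therefore be replaced by
\begin{equation}\label{n2}
G_0-\frac{Q^2\,G_1}{4(Q^2+1)}+\frac{Q^2(Q^2+2)\,G_2}{16(Q^2+1)(Q^2+3)}\,.
\end{equation}
With $\Lambda=w(\eta+\frac12)$, the mass-shell condition gives
\begin{equation}
P=\Lambda-\frac14-\frac{3Q^2}{8}\,,\qquad h_C=\Lambda+1+\frac{3Q^2}{8}+\frac{w^2(Q^2+1)}{2Q^2}\,.
\end{equation}
On substituting into \eqref{n2}, the term linear in $\Lambda$ and the constant term both cancel. We are left with
\begin{equation}
\Lambda^2-\frac{w^2}{4}=w^2\,\eta(\eta+1)\,.
\end{equation}

In both cases we obtain $w^{2n}$ times \eqref{poch}, multiplying an integral that is independent of $\eta$, $\bar\eta$ and $w$. The factor $w^{2n}$ is cancelled by the two factors $w^{-2\alpha/Q}$ in \eqref{leg}. The case $n=2$ is sensitive to $c_C$, to $b$ and to the coefficient of $\RR$. It also agrees with the absence of an additional operator at order $\nu^2$.

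\subsection{Thermal AdS$_3$ and its modular images}

Let $X$ be the torus $x\sim x+1\sim x+\mathsf{t}$. Its smooth fillings are labelled by the contractible cycle $c\mathsf{t}+d$, with $c,d$ coprime, and they include thermal AdS$_3$ and Euclidean BTZ. The projective coordinate is $x_M=\exp\big(2\pi ix/(c\mathsf{t}+d)\big)$, so that
\begin{equation}
\RR_{c,d}=\frac{2\pi^2}{(c\mathsf{t}+d)^2}\,.
\end{equation}
At order $\nu^0$, all of these fillings give the same amplitudes. We show that this fails at order $\nu$.

Take two operators with $w=1$, $\alpha=Q/2$ and $\mathcal{O}_C=1$, and consider the degree-one sector at genus one. We assume that $k\neq3$ and that the torus partition function of $C$ is non-zero. Then $m=0$ and $n=1$, and \eqref{result} is proportional to
\begin{equation}
\int_X\dd^2x\,\big\langle e^{Q\phi/2}(x_1)\,e^{Q\phi/2}(x_2)\,\WW\overline{\WW}(x)\big\rangle=A_0+A_1\RR+A_2\bar\RR+A_3|\RR|^2\,,
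\end{equation}
with coefficients that are independent of the filling. The last one is
\begin{equation}
A_3=\frac{k^2}{4}\int_X\dd^2x\,\big\langle e^{Q\phi/2}(x_1)\,e^{Q\phi/2}(x_2)\,e^{-Q\phi}(x)\big\rangle\,.
\end{equation}
Up to the partition function, its integrand is the exponential of a real combination of Green's functions. It is continuous, and positive away from $x_1$ and $x_2$. Hence $A_3\neq0$.

Suppose the amplitude were the same for all $(c,d)$. The values $\RR_{c,d}$ approach zero along a dense set of directions. The common value would then be $A_0$, and the linear term would force $A_1=A_2=0$. This leaves $A_3|\RR_{c,d}|^2=0$, a contradiction. The background independence found in \cite{Knighton} is thus a property of the leading order only.

\section{Discussion}\label{sec:disc}

We have shown that the whole near-boundary expansion of bosonic string theory on $M\times C$ is a Coulomb gas expansion on the boundary. Branch points of the worldsheet give the twist-two operator of \cite{Eberhardt}, with a universal coupling. Poles of $\gamma$ with infinitesimal residue give the untwisted operator $\WW\overline{\WW}$. Together they account for every point of the lattice \eqref{lattice}. Several questions remain open.

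\paragraph{The role of $\WW$:} Since its charge commutes with the twist-two deformation, $\WW\overline{\WW}$ resembles the dual screening operator of Liouville theory. This suggests that on the sphere it is already implicit in a non-perturbative definition of the CFT of \cite{Eberhardt}. We have not shown this, and we have not related it to the reflected twist-two operator discussed in \cite{HS}.

\paragraph{The sum over geometries:} For $G\geq1$, the complete dual CFT should depend only on the conformal structure of $X$, whereas \eqref{main} also depends on $\RR$. It is natural to expect that different fillings correspond to different saddles of one CFT. It would be interesting to see how $\RR$ arises from the boundary point of view.

\paragraph{Short strings:} Our expansion computes residues at poles associated with large $\phi$. It does not give amplitudes at generic momenta, to which worldsheets deep in the bulk contribute. At genus zero, the exact correlators of \cite{IKT2,MS} provide a way to test \eqref{result} further and to go beyond it.

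\paragraph{Superstrings:} The leading near-boundary theory has been formulated in superspace in \cite{KMS}. Our derivation uses only the locality of a determinant formula and the normal form \eqref{jouk}. Superconformal versions of these two ingredients should lead to the supersymmetric analogue of $\WW$.

\appendix

\section{The determinant formula}\label{app}

For a hermitian line bundle $E$ on $\Sigma$, the squared Quillen norm on $\lambda(E)$ is the squared $L^2$ norm divided by $\det'\bar\partial_E^\dagger\bar\partial_E$. Let $s:E\to F$ be a non-zero meromorphic map of line bundles, with all metrics flat near its zeros and poles. Define $n_P$, $s_P$ and $\mathbf{e}\in\lambda(F)\otimes\lambda(E)^{-1}$ as in Step 2. We claim that
\begin{equation}\label{BL}
\begin{gathered}
\|\mathbf{e}\|^2=\mathsf{C}^{\sum n_P}\,e^{\mathcal{I}(s)}\prod_P|s_P|^{-n_P}\,,\\
\mathcal{I}(s)=\frac12\int_\Sigma\log\|s\|^2\,\big(c_1(E)+c_1(F)+c_1(T)\big)\,.
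\end{gathered}
\end{equation}
Equation \eqref{quillen} is the case $E=T$, $F=L$.

If $s$ has no zeros or poles, \eqref{BL} is the anomaly formula for Quillen metrics. If $s$ has one simple zero and no poles, it is the immersion formula of Bismut and Lebeau \cite{BL} for a point in a curve, with the Bott--Chern current of a divisor taken from \cite{BGS}. The constant $\mathsf{C}$ is universal because that current is local, and because the $R$-class terms in the immersion formula vanish on dimensional grounds. For Arakelov metrics, the same statement is the insertion theorem of bosonisation \cite{ABMNV,Wentworth}.

Every meromorphic map is a composition of maps of these two kinds and their inverses. It therefore suffices to show that \eqref{BL} is compatible with composition. Let $s=s_2s_1$, and put $u_i=\log\|s_i\|^2$. Let $K_i$ be the first Chern form of the target of $s_i$ minus that of its source. Away from the divisors, $\frac{i}{2\pi}\partial\bar\partial u_i=-K_i$. Green's identity on the complement of small discs then gives
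\begin{equation}
\begin{split}
\mathcal{I}(s)-\mathcal{I}(s_1)-\mathcal{I}(s_2)&=\frac12\int_\Sigma(u_1K_2-u_2K_1)\\
&=\sum_P\big(n_{2,P}\log|s_{1,P}|-n_{1,P}\log|s_{2,P}|\big)\,.
\end{split}
\end{equation}
The pointlike factor for $s$, divided by those for $s_1$ and $s_2$, is
\begin{equation}
\prod_P|s_{1,P}|^{-n_{2,P}}\,|s_{2,P}|^{-n_{1,P}}\,.
\end{equation}
The right-hand side of \eqref{BL} for $s$ is thus the product of those for $s_1$ and $s_2$, times $\prod_P|s_{2,P}|^{-2n_{1,P}}$.

On the left-hand side, $s_2$ maps the local basis for $s_1$ to the corresponding basis in $F$ by a triangular matrix of determinant $s_{2,P}^{\,n_{1,P}}$. Hence $\mathbf{e}(s)=\pm\prod_Ps_{2,P}^{-n_{1,P}}\;\mathbf{e}(s_1)\otimes\mathbf{e}(s_2)$, which produces the same factor. This proves \eqref{BL}.

\end{document}
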